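\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{maincorol}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lin}{\textsc{l}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\numberwithin{equation}{section}

\title[Bounded radial waves by characteristics]{Resolution of bounded radial
solutions of the energy-critical wave equation by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duyckaerts, Kenig and Merle according to
which a bounded radial solution of the focusing quintic wave equation on $\RR^3$
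splits into decoupled ground states, a radiation term and a vanishing error. The
oscillation in time of the solution outside a wave cone satisfies a closed
integral inequality in the radial variable. Gronwall's lemma then shows that the
solution minus its radiation is a Palais--Smale family for the stationary
equation. Global solutions and finite time blow-up are treated together, and the
expansion is obtained for all times.
\end{abstract}

\maketitle

\section{Introduction}
We study real-valued radial solutions of
\begin{equation}
\label{CP}
\partial_t^2u-\Delta u=u^5,\qquad
(u,\partial_tu)_{\restriction t=0}\in\hdot(\RR^3)\times L^2(\RR^3).
\end{equation}
By the local Cauchy theory (see \cite[Section 2]{KeMe08}), there is a maximal
forward interval of existence $[0,T_+)$, on which $(u,\partial_tu)$ is continuous
with values in $\hdot\times L^2$, and every initial datum has a neighborhood on
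which $T_+$ is bounded below. In particular,
\begin{equation}
\label{no_limit}
T_+<\infty\ \Longrightarrow\ (u,\partial_tu)(t)\text{ has no strong limit in }
\hdot\times L^2\text{ as }t\to T_+.
\end{equation}
The energy is $E(u,\partial_tu)=\int_{\RR^3}e(u)\,dx$, where
$e(u)=\frac12|\nabla u|^2+\frac12(\partial_tu)^2-\frac16u^6$, and the ground
states are the stationary solutions
$$W_{\lambda}(x)=\lambda^{-1/2}W(x/\lambda),\qquad
W(x)=\left(1+|x|^2/3\right)^{-1/2},\qquad \lambda>0.$$
Our standing assumption is
\begin{equation}
\label{bound}
\sup_{0\le t<T_+}\|(u(t),\partial_tu(t))\|_{\hdot\times L^2}<\infty.
\end{equation}

Solutions satisfying \eqref{bound} that concentrate one ground state in finite
time were constructed in \cite{KrScTa09}, and those whose norm is close to that
of $W$ were described in \cite{DKM11}. In \cite{DKM12}, Duyckaerts, Kenig and
Merle removed the restriction on the size. They decomposed every radial solution
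satisfying \eqref{bound} into ground states and radiation along one sequence of
times. Their proof combines the profile decomposition of Bahouri and G\'erard
\cite{BaGe99} with channels of energy and a virial identity. In \cite{DKM13} they
obtained the decomposition for all times, from the profile decomposition and a
classification of the solutions that do not radiate. Duyckaerts and Roy
\cite{DuRo25} extended this scheme to systems. Jia and Kenig \cite{JiKe17} gave a
method for the sequential result in which a second virial identity replaces the
channels of energy. Shen \cite{ShenDyn} found a quantitative proof in dimension
$3$, based on radiation fields and Strichartz norms outside wave cones (we rely
on the account of it in \cite{Shen26}). For higher dimensions see
\cite{DKM23,JeLa23}, and for nonradial solutions see \cite{DJKM17,CHS26}.

The purpose of this note is to give an elementary proof of the two theorems
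below. We write $f\ll g$ when $f/g\to0$ in the limit under consideration.

\begin{theo}[Finite time blow-up]
\label{T:bup}
Assume that $u$ is a radial solution of \eqref{CP} satisfying \eqref{bound}, and
that $T_+<\infty$. One can find $(v_0,v_1)\in\hdot\times L^2$, an integer
$J\ge1$, signs $\iota_1,\dots,\iota_J$ and positive functions
$\lambda_1,\dots,\lambda_J$ such that, as $t\to T_+$,
\begin{gather*}
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll T_+-t,\\
\Big\|\Big(u(t)-v_0-\sum_{j=1}^J\iota_jW_{\lambda_j(t)},\
\partial_tu(t)-v_1\Big)\Big\|_{\hdot\times L^2}\longrightarrow0,\\
\int_{|x|\le T_+-t}e(u)(t,x)\,dx\longrightarrow J\,E(W,0).
\end{gather*}
\end{theo}

\begin{theo}[Global solutions]
\label{T:global}
Assume that $u$ is a radial solution of \eqref{CP} satisfying \eqref{bound}, and
that $T_+=\infty$. One can find a finite energy solution $v_\lin$ of
$\partial_t^2v_\lin=\Delta v_\lin$, an integer $J\ge0$, signs
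$\iota_1,\dots,\iota_J$ and positive functions $\lambda_1,\dots,\lambda_J$ such
that, as $t\to\infty$,
\begin{gather*}
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t,\\
\Big\|\Big(u(t)-v_\lin(t)-\sum_{j=1}^J\iota_jW_{\lambda_j(t)},\
\partial_tu(t)-\partial_tv_\lin(t)\Big)\Big\|_{\hdot\times L^2}\longrightarrow0.
\end{gather*}
Moreover $E_A=\lim_{t\to\infty}\int_{|x|\le t-A}e(u)(t,x)\,dx$ exists for every
$A\in\RR$, and $E_A\to J\,E(W,0)$ as $A\to+\infty$.
\end{theo}

\begin{maincorol}
\label{C:one}
Let $\rho(t)=T_+-t$ in Theorem \ref{T:bup}, and $\rho(t)=t-A$ for some $A\in\RR$
in Theorem \ref{T:global}. If
$\limsup_{t\to T_+}\int_{|x|\le\rho(t)}|\nabla u(t)|^2\,dx
<2\|\nabla W\|_{L^2}^2$, then $J\le1$.
\end{maincorol}

\begin{remark}
Restricted to a sequence of times, Theorems \ref{T:bup} and \ref{T:global} are
the main results of \cite{DKM12} (Theorems 1 and 4 there). The case $J=1$ and
Corollary \ref{C:one} give Theorems 2 and 5 and Corollaries 3 and 6 of that
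paper. The statements for all times are due to \cite{DKM13}; only the proof is
new. It is also shown in \cite{DKM13} that \eqref{bound} is automatic when
$T_+=\infty$, and in \cite{Shen26} that one always has $J\le1$. We neither use
nor reprove these two facts.
\end{remark}

Here is the idea. The function $w=ru$ solves a wave equation on the half-line,
with a source that is $O(r^{-3/2})$ by \eqref{bound} and hence integrable along
characteristics going to $r=\infty$. Thus $\partial_tw(t,r)$ is the sum of a
linear term and of half the difference of the integrals of the source along the
past and future rays leaving $(t,r)$ outwards. The two rays pass through the same
radii, so this difference is controlled by the oscillation in time of $w$ at
larger radii. The result is a Volterra inequality for the oscillation. Its
coefficient is large, but the large part involves $w$ at a single time and is
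integrable by Hardy's inequality. Gronwall's lemma therefore passes through all
the bubbles at once and gives
\begin{equation}
\label{PS_intro}
\|\partial_t(u-v)(t)\|_{L^2}+\|\Delta(u-v)(t)+(u-v)^5(t)\|_{\dot H^{-1}}
\longrightarrow0\quad\text{as }t\to T_+,
\end{equation}
where $v=v_\lin$ if $T_+=\infty$, while $(v,\partial_tv)$ stands for $(v_0,v_1)$
if $T_+<\infty$. What remains is a problem about an ordinary differential
equation. We need no profile decomposition for the wave equation, no perturbation
theory, no virial identity and no classification of non-radiative solutions.
Strichartz estimates enter only through the local theory recalled above.

Several ingredients are borrowed. Weighted pointwise estimates for waves in
dimension $3$ go back to John \cite{John79}. The transport of
$\partial_tw\pm\partial_rw$ to infinity is used by Kenig and Merle
\cite{KeMe11}, and the functions $\alpha,\beta$ below play the role of
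Friedlander's radiation fields \cite{Fr80}. Smallness is propagated inwards from
a cone in \cite{ChTZ93,JiKe17}, and from spatial infinity in \cite{DKM13}. The
principle that weak radiation forces closeness to a sum of ground states is that
of \cite{DKM13} and, in quantitative form, of \cite{ShenDyn}; these are the works
closest to ours. Lemma \ref{L:PS} is the radial case of the compactness theorem
of Struwe \cite{Struwe84}, and the passage from sequences to all times by
continuity follows \cite{DKM13}. The step that we have not found elsewhere is the
comparison of the solution with its own value at a fixed time, in Lemmas
\ref{L:volterra} and \ref{L:gronwall}.

Section \ref{S:prelim} contains the reduction to one space dimension. We prove
\eqref{PS_intro} in Section \ref{S:stationary} and deduce the theorems in Section
\ref{S:expansion}.

\subsection*{Notations}
We set $T=T_+$ and $r=|x|$. For functions on $(0,\infty)$, the norms of
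$L^2(dr)$, $L^2(dr/r)$ and $L^\infty$ are denoted by $\|\cdot\|_2$,
$\|\cdot\|_*$ and $\|\cdot\|_\infty$, and we write
$$\hat h(r)=r^{-1/2}h(r),\qquad h_{(\lambda)}(r)=\lambda^{1/2}h(r/\lambda).$$
Constants $C$ depend only on the supremum in \eqref{bound}.

\section{Preliminaries}
\label{S:prelim}

\subsection{Radial functions}
Let $H$ be the Hilbert space of locally absolutely continuous functions $h$ on
$[0,\infty)$ with $h(0)=0$ and $\|h\|_H=\|h'\|_2<\infty$. The Cauchy--Schwarz and
Hardy inequalities give
\begin{equation}
\label{hardy}
\|\hat h\|_\infty\le\|h\|_H,\qquad \|\hat h\|_*\le2\|h\|_H,\qquad
\lim_{r\to0}\hat h(r)=\lim_{r\to\infty}\hat h(r)=0.
\end{equation}
Up to a factor $\sqrt{4\pi}$, the map $f\mapsto h=rf$ is an isometry from radial
$\hdot(\RR^3)$ onto $H$, and from radial $L^2(\RR^3)$ onto $L^2(dr)$. One has
\begin{equation}
\label{dictionary}
\int_{|x|\le\rho}|\nabla f|^2dx=4\pi\int_0^\rho (h')^2dr-4\pi\hat h(\rho)^2,
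\qquad\int_{\RR^3}f^6dx=4\pi\int_0^\infty\hat h^6\,\frac{dr}{r}.
\end{equation}
We put $Q=rW\in H$, so that $Q_{(\lambda)}=rW_\lambda$.

For a bounded function $k$, let
$$\KK k(r)=r^{1/2}\int_r^\infty k(\rho)\rho^{-3/2}\,d\rho
=\int_1^\infty k(rs)s^{-3/2}\,ds.$$
By Minkowski's inequality, $\|\KK k\|_*\le2\|k\|_*$. For $h\in H$, define
$$N(h)(r)=\int_r^\infty\frac{h(\rho)^5}{\rho^4}\,d\rho=r^{-1/2}\KK(\hat h^5)(r),
\qquad P(h)=h'-N(h).$$
Then $\|P(rf)\|_2$ is a constant multiple of $\|\Delta f+f^5\|_{\dot H^{-1}}$.
The scaling $h\mapsto h_{(\lambda)}$ preserves $\|h\|_H$ and $\|P(h)\|_2$. From
\eqref{hardy} and the inequality $|(x+y)^5-x^5-y^5|\le5|xy|(|x|+|y|)^3$ we get,
for $h,k\in H$,
\begin{gather}
\label{N_bound}
\|N(h)\|_2\le4\|\hat h\|_\infty^4\|h\|_H,\\
\label{decoupling}
\|P(h+k)-P(h)-P(k)\|_2\le20\,\|\hat h\hat k\|_\infty\,(\|h\|_H+\|k\|_H)^3.
\end{gather}

\subsection{Characteristics}
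From now on $u$ is a radial solution satisfying \eqref{bound}, $w=ru$, and
$$M=\sup_{0\le t<T}\big(\|w(t)\|_H+\|\partial_tw(t)\|_2\big).$$
In the sense of distributions on $(0,T)\times(0,\infty)$,
\begin{equation}
\label{1D}
\partial_t^2w-\partial_r^2w=F,\qquad F=w^5/r^4.
\end{equation}
We have
\begin{equation}
\label{holder}
|w(t,r)-w(t,r')|\le M|r-r'|^{1/2},\qquad |w(t,r)-w(t',r)|\le3M|t-t'|^{1/2}.
\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the second one, let
$\delta=|t-t'|$. The means of $w(t)$ and $w(t')$ over $[r,r+\delta]$ are within
$M\delta^{1/2}$ of $w(t,r)$ and $w(t',r)$ respectively, and they differ from each
other by at most $M\delta^{1/2}$ because $\|\partial_tw\|_2\le M$.

If $T<\infty$, it follows that $w(t)$ converges uniformly as $t\to T$ to a
function $w(T)\in H$ of norm at most $M$. We now \emph{freeze} $w$ outside its
interval of existence:
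$$w(t)=w(0)\ \text{ for }t<0,\qquad w(t)=w(T)\ \text{ for }t>T.$$
We set $F=w^5/r^4$ for all $t\in\RR$. Equation \eqref{1D} still holds only for
$0<t<T$, but \eqref{holder} holds everywhere, and so do the bounds
\begin{equation}
\label{F_bound}
|F|\le M^4\frac{|w|}{r^2}\le \frac{M^5}{r^{3/2}},\qquad
|F(t,r)-F(t',r)|\le C\frac{|t-t'|^{1/2}}{r^2}.
\end{equation}
The integrals of the source along the two outward rays from $(t,r)$,
$$N_\pm(t,r)=\int_r^\infty F\big(t\pm(\rho-r),\rho\big)\,d\rho,$$
are thus continuous on $\RR\times(0,\infty)$, and $|N_\pm|\le Cr^{-1/2}$.

\begin{lemma}
\label{L:char}
There exist $\alpha,\beta\in L^2(\RR)$, with norms at most $C$, such that for all
$t\in[0,T)$ and almost all $r>0$,
\begin{equation}
\label{char}
\begin{aligned}
\partial_tw&=\alpha(t+r)+\beta(t-r)+\tfrac12(N_--N_+),\\
\partial_rw&=\alpha(t+r)-\beta(t-r)+\tfrac12(N_-+N_+).
\end{aligned}
\end{equation}
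If $T<\infty$, there is $w^1\in L^2(dr)$ such that for every $R>0$,
\begin{equation}
\label{regular}
\big(\partial_tw,\partial_rw,N(w)\big)(t)\underset{t\to T}{\longrightarrow}
\big(w^1,\partial_rw(T),N(w(T))\big)\quad\text{in }L^2(R,\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\partial_t-\partial_r)N_-=F$ and $(\partial_t+\partial_r)N_+=-F$. By
\eqref{1D},
$$\partial_tw+\partial_rw-N_-=2\alpha(t+r),\qquad
\partial_tw-\partial_rw+N_+=2\beta(t-r)$$
for some $\alpha\in L^2_\loc(0,\infty)$ and $\beta\in L^2_\loc(-\infty,T)$. These
identities hold for every $t\in[0,T)$, since both sides are continuous in $t$
with values in $L^2_\loc(0,\infty)$. This is \eqref{char}.

Because $w$ is frozen for $t<0$, we have $N_-(0,\cdot)=N(w(0))$. Taking $t=0$ and
using \eqref{N_bound}, we obtain $\|\alpha\|_2\le C$. Next, let $I$ be a compact
interval in $(-\infty,T)$. As $t\to T$, the function $N_+(t,t-\sigma)$ converges
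uniformly for $\sigma\in I$. The limit is $0$ if $T=\infty$, and
$N(w(T))(T-\sigma)$ if $T<\infty$. Hence $\|\beta\|_{L^2(I)}\le C$, independently
of $I$. We extend $\alpha$ and $\beta$ to $\RR$ by zero.

By \eqref{F_bound}, each of $N_+$, $N_-$ and $N(w)$ varies by at most
$C|t-t'|^{1/2}/r$ between the times $t$ and $t'$. Together with \eqref{char} and
the continuity of translations in $L^2$, this gives \eqref{regular}, with
$\|w^1\|_2\le M$.
\end{proof}

\subsection{Smallness outside a wave cone}
For $\tau\in\RR$ and $r>0$, let
$$m_\tau(r)=\max_{|t-\tau|\le r}|\hat w(t,r)|\le M.$$
The next lemma provides the starting point of the Gronwall argument.

\begin{lemma}
\label{L:start}
If $T=\infty$, then $m_0(R)\to0$ as $R\to\infty$. If $T<\infty$, then
$m_T(R)\to0$ as $R\to0$.
\end{lemma}

\begin{proof}
Let $z(s)=w(s)$ in the first case and $z(s)=w(T-s)$ in the second. For $R<T$, the
function $z$ solves \eqref{1D} for $0<s<R$, with Cauchy data $(z_0,z_1)$ in
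$H\times L^2(dr)$ at $s=0$. (In the second case the data are attained in the
sense of \eqref{regular}.) We must show that
$R^{-1/2}\max_{0\le s\le R}|z(s,R)|\to0$.

Fix $\theta\in(0,1)$. For $0\le s\le R$, let $y(s)$ be the maximum of $|z(s,r)|$
over $\theta R+s\le r\le3R-s$. In this region the source is at most
$M^4(\theta R)^{-2}|z|$, so d'Alembert's formula gives
$$y(s)\le L+\frac{M^4}{\theta^2R}\int_0^sy(s')\,ds',\qquad
L=\sqrt{3R}\,\Big(\max_{[\theta R,3R]}|\hat z_0|
+\|z_1\|_{L^2(\theta R,3R)}\Big).$$
By \eqref{hardy}, $L=o(\sqrt R)$ in either limit. Hence
$y(s)\le L\exp(M^4/\theta^2)=o(\sqrt R)$, uniformly in $s$. The point
$(s,(1+\theta)R)$ lies in the region, so by \eqref{holder}
$$|z(s,R)|\le y(s)+M\sqrt{\theta R}\le\big(o(1)+M\sqrt\theta\big)\sqrt R.$$
Since $\theta$ is arbitrary, the lemma follows.
\end{proof}

\section{Asymptotic stationarity}
\label{S:stationary}
We define the radiation $(b,b^1)$ and a length $\ell$ by
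\begin{align*}
b(t)&=w(T),& b^1(t)&=w^1,&\ell(t)&=T-t&&\text{if }T<\infty,\\
b(t,r)&=-\int_{t-r}^{t+r}\beta(\sigma)\,d\sigma,& b^1(t)&=\partial_tb(t),&
\ell(t)&=t&&\text{if }T=\infty.
\end{align*}
In the first case we set $(v_0,v_1)=(b/r,b^1/r)\in\hdot\times L^2$. In the second
case $v_\lin=b/r$ is a finite energy solution of the free wave equation. In both
cases,
$$a=w-b$$
is a bounded continuous function from $[0,T)$ to $H$. This section is devoted to
the following result, which contains \eqref{PS_intro}.

\begin{prop}
\label{P:PS}
As $t\to T$,
\begin{gather}
\label{PS1}
\|\partial_tw(t)-b^1(t)\|_2+\|P(a(t))\|_2\longrightarrow0,\\
\label{PS2}
\sup_{r\ge\ell(t)}|\hat a(t,r)|\longrightarrow0.
\end{gather}
\end{prop}

In view of \eqref{decoupling}, to obtain \eqref{PS1} it suffices to show
\begin{equation}
\label{PS3}
\|\partial_tw(t)-b^1(t)\|_2+\|P(w(t))-P(b(t))\|_2
+\|\hat a(t)\hat b(t)\|_\infty\longrightarrow0.
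\end{equation}
The main estimate is proved in \S\ref{SS:oscillation}, and applied to the two
cases in \S\ref{SS:finite} and \S\ref{SS:global}.

\subsection{Oscillation outside a wave cone}
\label{SS:oscillation}
Let $\gamma=|\alpha|+|\beta|$. For $\tau\in[0,T)$, we introduce three continuous
functions of $r>0$:
\begin{gather*}
d_\tau(r)=\max_{|t-\tau|\le r}|\hat w(t,r)-\hat w(\tau,r)|,\qquad
D_\tau=5\,\KK(m_\tau^4d_\tau),\\
g_\tau(r)=r^{-1/2}\int_{\tau-2r}^{\tau+2r}\gamma(\sigma)\,d\sigma.
\end{gather*}
Since $r^{1/2}g_\tau\in H$, the Cauchy--Schwarz and Hardy inequalities give
\begin{equation}
\label{g_bound}
g_\tau(r)\le2\|\gamma\|_{L^2(\tau-2r,\tau+2r)},\qquad\|g_\tau\|_*\le C.
\end{equation}
By \eqref{holder}, $m_\tau(r)\le m_{\tau'}(r)+3M(|\tau-\tau'|/r)^{1/2}$ for any
$\tau'\in\RR$. As $m_\tau^4d_\tau\le2M^4m_\tau$, we deduce
\begin{equation}
\label{D_start}
D_\tau(R)\le C\,\KK m_{\tau'}(R)+C\big(|\tau-\tau'|/R\big)^{1/2}.
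\end{equation}

\begin{lemma}
\label{L:volterra}
For every $\tau\in[0,T)$,
\begin{equation}
\label{volterra}
d_\tau\le g_\tau+D_\tau\quad\text{on }(0,\infty),
\end{equation}
and, for almost every $r>0$,
\begin{equation}
\label{residual}
\begin{aligned}
\big|\partial_tw(\tau,r)-\alpha(\tau+r)-\beta(\tau-r)\big|&\le r^{-1/2}D_\tau(r),\\
\big|P(w(\tau))(r)-\alpha(\tau+r)+\beta(\tau-r)\big|&\le r^{-1/2}D_\tau(r).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $|t-\tau|\le r\le\rho$. The two times $t\pm(\rho-r)$ are within $\rho$ of
$\tau$, so
$$\big|F\big(t\pm(\rho-r),\rho\big)-F(\tau,\rho)\big|
\le5\rho^{-3/2}m_\tau(\rho)^4d_\tau(\rho).$$
Integrating over $\rho\in(r,\infty)$, we get
\begin{equation}
\label{compare}
\big|N_\pm(t,r)-N(w(\tau))(r)\big|\le r^{-1/2}D_\tau(r)
\qquad\text{for }|t-\tau|\le r.
\end{equation}
For $t=\tau$, \eqref{char} and \eqref{compare} give \eqref{residual}. They also
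give
$$|\partial_tw(t,r)|\le|\alpha(t+r)|+|\beta(t-r)|+r^{-1/2}D_\tau(r)$$
almost everywhere in $\{|t-\tau|\le r\}$. This includes the times
$t\notin[0,T]$, at which $\partial_tw=0$. Integrate from $\tau$ to any time in
$[\tau-r,\tau+r]$ and divide by $r^{1/2}$. This gives \eqref{volterra} for almost
every $r$, hence for every $r$ by continuity.
\end{proof}

\begin{lemma}
\label{L:gronwall}
There is $\eps_0>0$, depending only on $M$, with the following property. Let
$\tau\in[0,T)$, $R>0$ and $0<\eps\le\eps_0$. If
$$g_\tau\le\eps\ \text{ on }(0,R]\qquad\text{and}\qquad D_\tau(R)\le\eps,$$
then
$$\sup_{0<r\le R}d_\tau(r)+\Big(\int_0^RD_\tau(r)^2\,\frac{dr}{r}\Big)^{1/2}
\le C\eps.$$
\end{lemma}

\begin{proof}
We drop the index $\tau$ and let $\varphi=|\hat w(\tau,\cdot)|$. By
\eqref{hardy},
$$\int_0^\infty\varphi^4\,\frac{dr}{r}\le4M^4,\qquad\|\varphi^4\|_*\le2M^4.$$
The function $D$ is of class $C^1$. Since $m\le\varphi+d$, it satisfies
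\begin{equation}
\label{ODE}
-rD'+\tfrac12D=5m^4d\le40\varphi^4d+40d^5.
\end{equation}
Let $\Lambda=\exp(320M^4)$ and $\eps_0=1/(10\Lambda)$.

\EMPH{Step 1: uniform bound}
We claim that $D\le\Lambda\eps$ on $(0,R]$. Suppose not. Since $D(R)\le\eps$ and
$\Lambda\eps<\frac18$, there is an interval $[r_1,r_2]\subset(0,R]$ on which
$\eps\le D\le\frac18$, with $D(r_2)=\eps$ and $D(r_1)>\Lambda\eps$. On this
interval \eqref{volterra} gives $d\le2D\le\frac14$, so that
$40d^5\le\frac12D$. Then \eqref{ODE} reduces to $-rD'\le80\varphi^4D$, and
$$D(r_1)\le\eps\exp\Big(80\int_{r_1}^{r_2}\varphi^4\,\frac{dr}{r}\Big)
\le\Lambda\eps,$$
a contradiction. By \eqref{volterra}, we conclude that
$d\le2\Lambda\eps\le\frac15$ on $(0,R]$.

\EMPH{Step 2: $L^2$ bound}
On $(0,R]$ we now have $40d^5\le40d^4(g+D)\le C\eps g+\frac14D$. Thus \eqref{ODE}
gives
$$-rD'+\tfrac14D\le C\eps\,(\varphi^4+g).$$
Let $0<r_0<R$ and $X=\big(\int_{r_0}^RD^2\,dr/r\big)^{1/2}$. Multiplying by $D/r$
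and integrating over $(r_0,R)$, we obtain, by \eqref{g_bound},
$$\tfrac14X^2\le\tfrac12D(R)^2+C\eps\|\varphi^4+g\|_*X
\le\tfrac12\eps^2+C\eps X.$$
Hence $X\le C\eps$, and we let $r_0\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{P:PS}: finite time blow-up}
\label{SS:finite}
Let $0<\eps\le\eps_0$. By Lemma \ref{L:start} and dominated convergence,
$\KK m_T(R)\to0$ as $R\to0$. We can therefore fix $R>0$ so small that:
\begin{itemize}
\item the first term on the right of \eqref{D_start}, with $\tau'=T$, is at most
$\eps/2$;
\item $\|\gamma\|_{L^2(I)}\le\eps/2$ for every interval $I$ of length $4R$;
\item $\|b^1\|_{L^2(0,R)}+\|P(b)\|_{L^2(0,R)}+\sup_{(0,R]}|\hat b|\le\eps$.
\end{itemize}
By \eqref{g_bound} and \eqref{D_start}, Lemma \ref{L:gronwall} applies for all
$\tau$ close to $T$. With \eqref{residual}, it yields
$$\|\partial_tw(\tau)-b^1\|_{L^2(0,R)}+\|P(w(\tau))-P(b)\|_{L^2(0,R)}\le C\eps.$$
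Furthermore $|\hat a\hat b|\le2M\eps$ on $(0,R]$, and for $T-\tau\le r\le R$,
$$|\hat a(\tau,r)|=|\hat w(\tau,r)-\hat w(T,r)|\le d_\tau(r)\le C\eps.$$
On $(R,\infty)$, as $\tau\to T$, the functions $\partial_tw(\tau)-b^1$ and
$P(w(\tau))-P(b)$ tend to $0$ in $L^2$ by \eqref{regular}, and $\hat a(\tau)$
tends to $0$ uniformly by \eqref{holder}. Since $\eps$ is arbitrary, \eqref{PS3}
and \eqref{PS2} follow.\qed

\subsection{Proof of Proposition \ref{P:PS}: global solutions}
\label{SS:global}
Let $\tau>B>0$. The interval $[\tau-2r,\tau+2r]$ meets $[-B,B]$ only if
$2r\ge\tau-B$, so
$$\|g_\tau\|_\infty\le2\|\gamma\|_{L^2(\{|\sigma|>B\})}
+\Big(\frac{2}{\tau-B}\Big)^{1/2}\|\gamma\|_{L^1(-B,B)}.$$
Thus $\|g_\tau\|_\infty\to0$ as $\tau\to\infty$. For fixed $\tau$, Lemma
\ref{L:start} and \eqref{D_start} with $\tau'=0$ show that $D_\tau(R)\to0$ as
$R\to\infty$. Given $\eps\in(0,\eps_0]$ and $\tau$ large, Lemma \ref{L:gronwall}
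therefore applies for all large $R$. Since also $|\hat b(\tau)|\le g_\tau$, we
obtain
\begin{equation}
\label{global_small}
\|d_\tau\|_\infty+\|D_\tau\|_*+\|\hat b(\tau)\|_\infty
\underset{\tau\to\infty}{\longrightarrow}0.
\end{equation}
In particular $\|N(b(\tau))\|_2\to0$, by \eqref{N_bound}. Next,
\begin{equation}
\label{db}
\partial_tb=\beta(t-r)-\beta(t+r),\qquad\partial_rb=-\beta(t-r)-\beta(t+r),
\end{equation}
and both $\alpha(\tau+\cdot)$ and $\beta(\tau+\cdot)$ tend to $0$ in
$L^2(0,\infty)$. Comparing \eqref{db} with \eqref{residual} and using
\eqref{global_small}, we get \eqref{PS3}. Finally, for $r\ge\tau$,
$$|\hat a(\tau,r)|\le d_\tau(r)+|\hat w(0,r)|+|\hat b(\tau,r)|,$$
and \eqref{PS2} follows from \eqref{global_small} and \eqref{hardy}.\qed

\section{Expansion into ground states}
\label{S:expansion}

\subsection{Palais--Smale sequences}
By \eqref{hardy}, $Q_{(\lambda)}\rightharpoonup0$ in $H$ as $\lambda\to0$ or
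$\lambda\to\infty$. Hence, for any signs $\iota_j$,
\begin{equation}
\label{pythagoras}
\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ \Longrightarrow\
\Big\|\sum_{j=1}^J\iota_jQ_{(\lambda_{j,n})}\Big\|_H^2\longrightarrow
J\|Q\|_H^2.
\end{equation}
The following lemma is classical \cite{Struwe84}. We include its proof, which is
short for radial functions.

\begin{lemma}
\label{L:PS}
Let $(h_n)$ be a bounded sequence in $H$ with $\|P(h_n)\|_2\to0$. After
extraction, there are $J\ge0$, signs $\iota_j$ and scales
$\lambda_{1,n}\ll\dots\ll\lambda_{J,n}$ such that
$\big\|h_n-\sum_{j=1}^J\iota_jQ_{(\lambda_{j,n})}\big\|_H\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: zeros of $P$.} Let $h\in H\setminus\{0\}$ with $P(h)=0$. Then
$h''=-h^5/r^4$, and $\psi(s)=\hat h(e^s)$ is a solution of
$\psi''=\frac14\psi-\psi^5$ that belongs to $H^1(\RR)$ by \eqref{hardy}. The
first integral $(\psi')^2-\frac14\psi^2+\frac13\psi^6$ is integrable, hence zero.
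At a point where $|\psi|$ is maximal we thus have $\psi'=0$ and
$\psi^4=\frac34$. By uniqueness for the differential equation, $\psi$ is
determined up to sign and translation. Since $P(Q)=0$, we get
$h=\pm Q_{(\lambda)}$ for some $\lambda>0$.

\EMPH{Step 2: induction}
We argue by induction on an integer $p\ge0$ such that
$\limsup\|h_n\|_H^2<p\|Q\|_H^2$. The case $p=0$ is empty. If
$\|\hat h_n\|_\infty\to0$ along a subsequence, then $h_n'=P(h_n)+N(h_n)$ tends to
$0$ in $L^2$ along it, by \eqref{N_bound}, and we take $J=0$.

Otherwise, after rescaling each $h_n$ and extracting, we may assume that
$|h_n(1)|\ge c>0$ and that $h_n\to h$ weakly in $H$, hence locally uniformly.
Then $h\ne0$. By dominated convergence $N(h_n)\to N(h)$ locally uniformly on
$(0,\infty)$, so $P(h)=0$. By Step 1 and a further rescaling, $h=\pm Q$. Let
$k_n=h_n-h$. Then
$$\|k_n\|_H^2=\|h_n\|_H^2-\|Q\|_H^2+o(1).$$
The functions $\hat k_n$ are uniformly bounded and tend to $0$ locally uniformly
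on $(0,\infty)$, and $\hat h$ vanishes at $0$ and at $\infty$. Hence
$\|\hat k_n\hat h\|_\infty\to0$, and $\|P(k_n)\|_2\to0$ by \eqref{decoupling}.
The induction hypothesis gives an expansion of $k_n$. After extraction, each of
its scales has a limit in $[0,\infty]$. This limit is $0$ or $\infty$, since
otherwise $k_n$ would have a nonzero weak limit. Adding $h$, with scale $1$, and
reordering, we obtain the expansion of $h_n$.
\end{proof}

\subsection{End of the proof}
We prove Theorems \ref{T:bup} and \ref{T:global} and Corollary \ref{C:one}
together. By \eqref{PS1}, the time derivative has the required behavior, and it
remains to expand $a(t)$ and to compute the local energies.

\EMPH{Step 1: number of profiles}
By \eqref{PS1}, Lemma \ref{L:PS} applies to $a(t_n)$ for every sequence
$t_n\to T$. By \eqref{pythagoras}, all limit points of the bounded continuous
function $\|a(t)\|_H^2$ are integer multiples of $\|Q\|_H^2$. By the intermediate
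value theorem there is only one, say $J\|Q\|_H^2$. Every expansion given by Lemma
\ref{L:PS} therefore has exactly $J$ terms.

If $T<\infty$ and $J=0$, then $(u,\partial_tu)(t)\to(v_0,v_1)$ strongly, which
contradicts \eqref{no_limit}. If $T=\infty$ and $J=0$, the expansion is proved
and we go to Step 4. In Steps 2 and 3 we assume $J\ge1$.

\EMPH{Step 2: signs and scales}
For $\iota\in\{\pm1\}^J$, let
$$\delta_\iota(t)=\inf_{\lambda\in(0,\infty)^J}
\bigg(\Big\|a(t)-\sum_{j=1}^J\iota_jQ_{(\lambda_j)}\Big\|_H
+\sum_{j=1}^{J-1}\frac{\lambda_j}{\lambda_{j+1}}\bigg).$$
These functions are continuous, and $\min_\iota\delta_\iota(t)\to0$ by Step 1.

There is $\eta>0$ such that, for each $t$, at most one $\iota$ satisfies
$\delta_\iota(t)\le\eta$. Indeed, otherwise we find $\iota\ne\iota'$ and scales
$\lambda_{1,n}\ll\dots\ll\lambda_{J,n}$ and
$\lambda'_{1,n}\ll\dots\ll\lambda'_{J,n}$ with
$$\sum_j\iota_jQ_{(\lambda_{j,n})}-\sum_k\iota'_kQ_{(\lambda'_{k,n})}
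\longrightarrow0\quad\text{in }H.$$
Extract so that all ratios $\lambda'_{k,n}/\lambda_{j,n}$ converge in
$[0,\infty]$. Fix $j$, rescale by $\lambda_{j,n}$ and take the weak limit. We see
that the ratio has a limit in $(0,\infty)$ for exactly one index $k=k(j)$, and
that $\iota'_{k(j)}=\iota_j$ since $Q>0$. The map $j\mapsto k(j)$ is strictly
increasing, so it is the identity and $\iota=\iota'$, a contradiction.

For $t_0$ close to $T$, the sets $\{t\in[t_0,T):\delta_\iota(t)\le\eta\}$ thus
form a finite partition of $[t_0,T)$ into relatively closed sets. By
connectedness one of them is the whole interval, and for this $\iota$ we have
$\delta_\iota(t)\to0$. Choosing $\lambda(t)$ that realizes the infimum up to an
error tending to $0$, we get
\begin{equation}
\label{expansion}
\Big\|a(t)-\sum_{j=1}^J\iota_jQ_{(\lambda_j(t))}\Big\|_H\longrightarrow0,
\qquad\lambda_1(t)\ll\dots\ll\lambda_J(t).
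\end{equation}

\EMPH{Step 3: the largest scale}
Suppose that $\lambda_J(t_n)\ge c\,\ell(t_n)$ for some $c>0$ and some sequence
$t_n\to T$. Let $r_n=\lambda_J(t_n)/c\ge\ell(t_n)$. By \eqref{expansion} and
\eqref{hardy}, $\hat a(t_n,r_n)\to\iota_J\hat Q(1/c)\ne0$, which contradicts
\eqref{PS2}. Hence $\lambda_J(t)\ll\ell(t)$. Dividing by $r$ in
\eqref{expansion}, we obtain the expansions in both theorems.

\EMPH{Step 4: local energy}
Let $S(t)=\sum_j\iota_jW_{\lambda_j(t)}$. Since the scales are decoupled and
$\lambda_j(t)\ll\ell(t)$ for all $j$,
\begin{equation}
\label{S_energy}
\begin{gathered}
\|\nabla S(t)\|_{L^2}^2\to J\|\nabla W\|_{L^2}^2,\qquad
\|S(t)\|_{L^6}^6\to J\|W\|_{L^6}^6,\\
\int_{|x|\ge\ell(t)/2}\big(|\nabla S(t)|^2+S(t)^6\big)\,dx\to0.
\end{gathered}
\end{equation}
If $T<\infty$, the integral of $|\nabla v_0|^2+v_1^2+v_0^6$ over $\{|x|\le T-t\}$
tends to $0$. The expansion and \eqref{S_energy} then give
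$\int_{|x|\le T-t}e(u)\,dx\to J\,E(W,0)$, which completes the proof of Theorem
\ref{T:bup}.

If $T=\infty$, then \eqref{dictionary}, \eqref{global_small} and \eqref{db} show
that $\|v_\lin(t)\|_{L^6}\to0$ and that, uniformly in $\rho>0$,
$$\frac12\int_{|x|\le\rho}\big(|\nabla v_\lin|^2+(\partial_tv_\lin)^2\big)(t,x)\,dx
=4\pi\int_{t-\rho}^{t+\rho}\beta(\sigma)^2\,d\sigma+o(1).$$
For $\rho=t/2$ the right-hand side tends to $0$. With \eqref{S_energy}, this
gives $\int_{\RR^3}|\nabla S||\nabla v_\lin|\,dx\to0$. Taking $\rho=t-A$ and
using the expansion, we obtain
$$\lim_{t\to\infty}\int_{|x|\le t-A}e(u)(t,x)\,dx
=J\,E(W,0)+4\pi\int_A^\infty\beta(\sigma)^2\,d\sigma.$$
The last term tends to $0$ as $A\to+\infty$, and Theorem \ref{T:global} is
proved.

In both cases, the same computation restricted to the gradient term gives
$$\liminf_{t\to T}\int_{|x|\le\rho(t)}|\nabla u(t,x)|^2\,dx
\ge J\|\nabla W\|_{L^2}^2,$$
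with $\rho(t)$ as in Corollary \ref{C:one}. The corollary follows.\qed

\end{document}
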